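\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.3in]{geometry}

\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\pfrak{{\mathfrak p}}
\def\Ocal{{\mathcal O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\rd}{rd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Local degrees and the Northcott property]{Slowly growing local degrees and the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bombieri and Zannier asked whether fields of algebraic numbers with uniformly bounded local degrees have the Northcott property. We show that the answer becomes negative if the local degrees are allowed to grow like any iterated logarithm. In fact we construct a totally real Galois extension of $\QQ$ whose local degree at every prime $p$ divides $2^{9+\log^*p}$, and which contains infinitely many algebraic integers with all conjugates in $[-79,79]$. The field is cut out of a class field tower by means of weighted presentations of pro-$\ell$ groups. Using bounds in the restricted Burnside problem, we also show that $\log^*$ is, up to elementary functions, the slowest possible growth of residue degrees in an infinite unramified pro-$\ell$ extension.
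\end{abstract}

\maketitle


\section{Introduction}

Let $L$ be a Galois extension of $\QQ$, of finite or infinite degree, and let $h$ denote the absolute logarithmic Weil height. One says that $L$ has the {\em Northcott property}, or property (N), if $\{\alpha\in L\mid h(\alpha)\leq H\}$ is finite for every real number $H$. For each prime $p$, define the {\em local degree} of $L$ at $p$ by
$$
d_p(L)=\sup\,[E_v:\QQ_p],
$$
the supremum being taken over all number fields $E\subseteq L$ and all places $v\mid p$ of $E$.

The study of property (N) in infinite extensions begins with Bombieri-Zannier \cite{BZ}. They proved it for abelian extensions of finite exponent, and for Galois extensions in which sufficiently many primes have very small local degree, and they raised the following question.

\begin{question}\label{BZQuestion}
If $d_p(L)$ is bounded independently of $p$, must $L$ have property {\rm (N)}?
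\end{question}

By a theorem of Checcoli \cite{Checcoli}, the hypothesis is equivalent to the finiteness of the exponent of $\Gal(L/\QQ)$. The question is open even for the compositum of all cubic fields; see Widmer \cite{Widmer} for a survey and Kala \cite{Kala} for recent progress.

In this paper we allow the local degrees to grow. Let us say that a nondecreasing unbounded function $\varphi:[2,\infty)\to[1,\infty)$ {\em forces} (N) if every Galois extension $L/\QQ$ with $d_p(L)=O(\varphi(p))$ has property (N). Question~\ref{BZQuestion} has an affirmative answer precisely when at least one such function exists; see Proposition~\ref{EquivProp}. One is thus led to ask whether any of the usual slowly growing functions will do.

\begin{question}\label{GrowthQuestion}
Is property {\rm (N)} forced by a bound of the form $d_p(L)=O(\log\log\dots\log p)$, with sufficiently many logarithms?
\end{question}

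Some restriction on the growth is known to be necessary. Following examples of Fehm \cite{Fehm}, which were prompted by questions of Widmer, Checcoli-Fehm \cite{CF} constructed Galois extensions without property (N) in which every $d_p(L)$ is finite. A second source of examples is the work of Hajir-Maire-Ramakrishna \cite{HMR}, who showed that a Golod-Shafarevich class field tower can remain infinite after every Frobenius element has been made torsion. In a fixed Golod-Shafarevich inequality, a relation $g^q=1$ is charged $\tau^q$ for some fixed $0<\tau<1$, and the charges must be summable over all primes. That method therefore leads to local degrees of size $O(\log p)$, and we know of no smaller bound in the literature.

We show that the answer to Question~\ref{GrowthQuestion} is no. Define $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$, and for $x\geq1$ let $\log^*x$ be the least integer $j\geq0$ for which $x\leq\tow(j)$. Thus $\log^*x\leq5$ for all $x\leq2^{65536}$, and $2^{\log^*x}$ grows more slowly than every fixed iterate of the logarithm.

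\begin{thm}\label{MainThm}
There exists a totally real Galois extension $L/\QQ$ such that
\begin{itemize}
\item[(i)] $d_p(L)$ divides $2^{9+\log^*p}$ for every prime $p$, and
\item[(ii)] $L$ contains infinitely many algebraic integers all of whose conjugates lie in the interval $[-79,79]$.
\end{itemize}
In particular, $L$ does not have property {\rm (N)}.
\end{thm}

The field $L$ is unramified over a real quadratic field, and part (ii) then comes from the geometry of numbers. The substance of the theorem is a statement about residue degrees in class field towers, for which we also prove a converse. Throughout, {\em unramified} means unramified at all places, including the Archimedean ones. If $M/K$ is an unramified Galois extension of a number field $K$ and $\pfrak$ is a prime of $K$, we write $f_M(\pfrak)\leq\infty$ for the order of a Frobenius element at $\pfrak$ in $\Gal(M/K)$.

\begin{thm}\label{TowerThm}
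Let $K$ be a number field and let $\ell$ be a prime.
\begin{itemize}
\item[{\bf (a)}] Let $d$ be the $\ell$-rank of the class group of $K$, let $\rho=\dim_{\FF_\ell}\Ocal_K^\times/(\Ocal_K^\times)^\ell$, and assume that $d>2+2\sqrt{\rho+1}$. Then there exist an infinite unramified pro-$\ell$ extension $M/K$ and a constant $C$ such that
$$
f_M(\pfrak)\leq C\,\ell^{\,\log^*N\pfrak}\hskip1cm\text{for every prime $\pfrak$ of $K$.}
$$
\item[{\bf (b)}] For every infinite unramified pro-$\ell$ extension $M/K$ there exists a constant $C'$ with the following property. If $q\geq\ell$ is a power of $\ell$, and if $f_M(\pfrak)\leq q$ for all $\pfrak$ with $N\pfrak\leq x$, then
$$
\log^*x\leq q^{q^q}+C'.
$$
\end{itemize}
\end{thm}

We stress that we do not answer Question~\ref{BZQuestion}. No finitely ramified Galois extension can be a counterexample to it, since such an extension is finite if its local degrees are bounded (see \cite{Kala} Prop.~2.1). Part {\bf (b)} may be viewed as a quantitative version of this fact for unramified pro-$\ell$ extensions. Our construction does show that, if the answer to Question~\ref{BZQuestion} is yes, then the finite sets which it provides have tower-type size as a function of the exponent; see Corollary~\ref{CountCor}.

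Part {\bf (a)} follows from a result in group theory (Theorem~\ref{GroupThm}): given any sequence $g_1,g_2,\dots$ in a Golod-Shafarevich pro-$\ell$ group, there is an infinite quotient in which $g_n$ has order $O(\ell^{\log^*n})$. Particular groups with comparably slow growth of element orders were constructed by Petschick \cite{Petschick}, using actions on rooted trees. In our situation the group and the sequence are dictated by arithmetic, and we instead use the weighted presentations of Ershov and Jaikin-Zapirain \cite{Ershov}, \cite{EJ}. The idea is that each step down the Frattini series exponentiates the surplus of generators over relations. At each step we give up a square root of this surplus in order to shrink all of the weights. After this, an $\ell^3$-th power in the current subgroup is so cheap, even when taken together with all of its conjugates under the whole group, that a tower-sized number of such powers can be added as relations.

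The paper is organized as follows. In $\S$~\ref{WeightSect} we prove some lemmas on weight functions, and in $\S$~\ref{GroupSect} we prove the group-theoretic result. In $\S$~\ref{TowerSect} we prove Theorem~\ref{TowerThm}. In $\S$~\ref{HeightSect} we turn to heights and compare Question~\ref{BZQuestion} with growth conditions. In $\S$~\ref{ExampleSect} we work out the constants for a particular quadratic field and prove Theorem~\ref{MainThm}.


\section{Some lemmas on weight functions}\label{WeightSect}

Weight functions, their rescalings, and the weighted Schreier formula are taken from Ershov \cite{Ershov} and Ershov-Jaikin-Zapirain \cite{EJ}. We give complete proofs of the versions that we need.

Fix a prime $\ell$. Subgroups of pro-$\ell$ groups are understood to be closed, and generation is meant in the topological sense. We write $\Phi(F)$ for the Frattini subgroup of $F$, and $\langle S\rangle^F$ for the normal subgroup of $F$ generated by a subset $S$. We set $f^g=g^{-1}fg$ and $[f,g]=f^{-1}f^g$.

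Let $F$ be a free pro-$\ell$ group with finite basis $X$. The completed group algebra $\FF_\ell[[F]]$ is the ring of power series over $\FF_\ell$ in the noncommuting variables $u_x=x-1$, for $x\in X$. Assign to each $x\in X$ a weight in the open interval $(0,1)$, and give each monomial in the $u_x$ the product of the weights of its letters. Only finitely many monomials have weight above a given positive number. For a nonzero series $a$, let $\|a\|$ be the largest weight of a monomial occurring in $a$, and set $\|0\|=0$. This norm is ultrametric and submultiplicative, and $\|f\|=1$ for $f\in F$. We call
$$
W:F\to[0,1)\hskip1cm W(f)=\|f-1\|
$$
a {\em weight function with basis} $X$. It is determined by its values on $X$, which are the assigned weights. For a finite set $S\subseteq F$, put $W(S)=\sum_{s\in S}W(s)$. The identities $fg^{-1}-1=(f-g)g^{-1}$ and
\begin{equation}\label{CommIdentity}
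[f,g]-1=f^{-1}g^{-1}\big((f-1)(g-1)-(g-1)(f-1)\big)
\end{equation}
show that
\begin{equation}\label{WeightIneqs}
W(fg^{-1})\leq\max(W(f),W(g))\hskip1cm W([f,g])\leq W(f)W(g).
\end{equation}

Let $I$ be the augmentation ideal of $\FF_\ell[[F]]$, and let $Z_m(F)=\{f\in F\mid f-1\in I^m\}$ be the $m$-th Zassenhaus subgroup. It is a characteristic subgroup of $F$, with $Z_1(F)=F$ and $Z_2(F)=\Phi(F)$. It contains all $\ell^a$-th powers when $\ell^a\geq m$, because $f^{\ell^a}-1=(f-1)^{\ell^a}$.

\begin{lem}\label{ScaleLem}
Let $W$ be a weight function on $F$ with basis $X$, let $c\geq1$, and let $\widetilde W$ be the weight function with basis $X$ for which $\widetilde W(x)=W(x)/c$ for all $x\in X$. Then $\widetilde W(f)\leq c^{-m}W(f)$ for all $f\in Z_m(F)$.
\end{lem}
\begin{proof}
The weight of a monomial of degree $n$ is divided by $c^n$, and every monomial occurring in $f-1$ has degree at least $m$.
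\end{proof}

\begin{lem}\label{SchreierLem}
Let $W$ be a weight function on $F$ with basis $X$, let $x\in X$, and set $\tau=W(x)$ and $a=1+\tau+\dots+\tau^{\ell-1}$. Let $E$ be the kernel of the homomorphism $F\to\ZZ/\ell\ZZ$ which sends $x$ to $1$ and the other elements of $X$ to $0$. For $s\in E$ define $s_{(0)}=s$ and $s_{(i+1)}=[s_{(i)},x]$.
\begin{itemize}
\item[{\bf (a)}] The restriction of $W$ to $E$ is a weight function with basis
$$
X'=\{x^\ell\}\cup\{y_{(i)}\mid y\in X\setminus\{x\},\ 0\leq i<\ell\},
$$
and $W(X')-1=a(W(X)-1)$.
\item[{\bf (b)}] For each finite set $S\subseteq E$ there is a finite set $S'\subseteq E$ such that $\langle S'\rangle^E=\langle S\rangle^F$ and $W(S')\leq aW(S)$.
\end{itemize}
\end{lem}
\begin{proof}
Since $s_{(i)}^x=s_{(i)}s_{(i+1)}$, induction on $j$ shows that
\begin{equation}\label{SameSubgroup}
\langle s_{(0)},s_{(1)},\dots,s_{(j)}\rangle=\langle s,s^x,\dots,s^{x^j}\rangle.
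\end{equation}
As $1,x,\dots,x^{\ell-1}$ represent the cosets of $E$, part {\bf (b)} follows from (\ref{WeightIneqs}) and (\ref{SameSubgroup}) on taking $S'=\{s_{(i)}\mid s\in S,\ 0\leq i<\ell\}$.

By Schreier's theorem, $E$ is free on $x^\ell$ and the elements $y^{x^i}$ with $y\in X\setminus\{x\}$ and $0\leq i<\ell$. By (\ref{SameSubgroup}), $X'$ is a generating set of $E$ with no more elements than this basis, and so it is also a basis.

Order the letters $u_y$, for $y\in X$, in such a way that $u_x$ is the smallest. Order the monomials by weight, breaking ties lexicographically from the left. Of two distinct monomials of equal weight, neither is an initial segment of the other, so this is a total order which is preserved by left and right multiplication. Each nonzero series has a greatest monomial, which we call its leading monomial, and the leading monomial of a product is the product of the leading monomials.

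We have $x^\ell-1=u_x^\ell$. For $y\neq x$, it follows from (\ref{CommIdentity}) and induction on $i$ that $y_{(i)}-1$ has leading monomial $u_yu_x^i$. In particular $W(x^\ell)=\tau^\ell$ and $W(y_{(i)})=\tau^iW(y)$, and therefore
$$
W(X')-1=\tau^\ell+a(W(X)-\tau)-1=a(W(X)-1).
$$

A product of the words $u_x^\ell$ and $u_yu_x^i$, with $y\neq x$ and $0\leq i<\ell$, determines its sequence of factors. Indeed, the exponent $i$ belonging to an occurrence of $u_y$ is the residue modulo $\ell$ of the length of the run of letters $u_x$ which follows it. Hence distinct monomials in the variables $z-1$, for $z\in X'$, have distinct leading monomials in $\FF_\ell[[F]]$. When a nonzero series in these variables is expanded in $\FF_\ell[[F]]$, the greatest of the leading monomials of its terms therefore cannot cancel. This shows that $\|\cdot\|$ restricts on $\FF_\ell[[E]]$ to the norm defined by the basis $X'$ and the weights $W(z)$, which completes the proof of {\bf (a)}.
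\end{proof}

The next result describes one step in the Frattini series of the group with presentation $\langle X\mid R\rangle$. It is important that this presentation is not required to be minimal.

\begin{prop}\label{FrattiniProp}
Let $W$ be a weight function on $F$ with basis $X$, let $R\subseteq F$ be finite, and set $D=W(X)-W(R)$ and $F'=\Phi(F)\langle R\rangle^F$. Then $(F:F')\geq2^D$, and there is a real number $A\geq2^D$ with the following properties.
\begin{itemize}
\item[{\bf (a)}] The restriction of $W$ to $F'$ is a weight function with a basis $X'$ satisfying $W(X')-1=A(W(X)-1)$.
\item[{\bf (b)}] For each finite set $S\subseteq F'$ there is a finite set $S'\subseteq F'$ such that $\langle S'\rangle^{F'}=\langle S\rangle^F$ and $W(S')\leq AW(S)$.
\end{itemize}
\end{prop}
\begin{proof}
The $\FF_\ell$-vector space $V=F/F'$ is spanned by the image of $X$. Run through $X$ in order of nondecreasing weight, and let $Y$ be the set of those elements whose image in $V$ is not in the span of the images of their predecessors. Then $Y$ maps to a basis of $V$.

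We first show that $W(Y)\geq D$. For $t>0$, let $X_t$, $Y_t$, and $R_t$ be the sets of elements of weight greater than $t$ in $X$, $Y$, and $R$. The quotient of $V$ by the span of the image of $X\setminus X_t$ has dimension $|Y_t|$. It is also the quotient of $\FF_\ell^{X_t}$ by the span of the images of the elements $r\in R$, where the $x$-coordinate of the image of $r$ is the coefficient of $u_x$ in $r-1$. This image is zero unless $r\in R_t$. Thus $|Y_t|\geq|X_t|-|R_t|$, and integrating over $0<t<1$ gives $W(Y)\geq D$. In particular $(F:F')=\ell^{|Y|}\geq2^D$.

Next we arrange that $X\setminus Y\subseteq F'$. By the choice of $Y$, each $z\in X\setminus Y$ is congruent modulo $F'$ to a product $w_z$ of elements of $Y$ of weight at most $W(z)$. Let $\theta$ be the automorphism of $F$ which fixes $Y$ and sends each such $z$ to $zw_z^{-1}$; its inverse fixes $Y$ and sends $z$ to $zw_z$. By (\ref{WeightIneqs}), neither $\theta$ nor $\theta^{-1}$ increases the norm of any variable $u_x$. Hence neither increases the norm of any series, and $\theta$ is an isometry of $\FF_\ell[[F]]$. It follows that $W$ is also a weight function with basis $\theta(X)$, and that $W(\theta(X))=W(X)$. We replace $X$ by $\theta(X)$.

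Write $Y=\{x_1,\dots,x_s\}$, and for $0\leq i\leq s$ let $E_i$ be the subgroup generated by $F'$ and $x_{i+1},\dots,x_s$. Thus $E_0=F$ and $E_s=F'$. Suppose that $W$ restricts to a weight function on $E_{i-1}$ with a basis consisting of $x_i,\dots,x_s$ and elements of $F'$, as is the case for $i=1$. Apply Lemma~\ref{SchreierLem} with $x=x_i$. The kernel occurring there is $E_i$. The new basis consists of $x_{i+1},\dots,x_s$ and elements of $F'$, since $F'$ contains all commutators and $\ell$-th powers. After $s$ steps we obtain {\bf (a)} and {\bf (b)} with
$$
A=\prod_{x\in Y}\big(1+W(x)+\dots+W(x)^{\ell-1}\big).
$$
(In {\bf (b)}, the intermediate sets remain in $F'$ because they lie in $\langle S\rangle^F$.) Finally, $1+t\geq2^t$ for $0\leq t\leq1$, and so $A\geq2^{W(Y)}\geq2^D$.
\end{proof}


\section{Golod-Shafarevich groups and elements of small order}\label{GroupSect}

\begin{thm}\label{GroupThm}
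Let $G$ be a pro-$\ell$ group which has a minimal presentation with $d\geq3$ generators and $r<d^2/4$ relations, and let $g_1,g_2,\dots$ be any sequence of elements of $G$. Then there exist an integer $k_0\geq0$ and an infinite pro-$\ell$ quotient of $G$ in which, for every $n\geq1$, the order of $g_n$ divides $\ell^{\,k_0+4+\log^*n}$.
\end{thm}

\begin{proof}
Write $G=F/\langle R_0\rangle^F$, where $F$ is free on a set $X_0$ with $d$ elements, and $R_0\subseteq\Phi(F)$ has $r$ elements. Lift each $g_n$ to an element of $F$, denoted by the same symbol.

We will construct open normal subgroups $F=F_0\supseteq F_1\supseteq\cdots$ of $F$, with $F_k/F_{k+1}$ elementary abelian. Each $F_k$ will come with a weight function $W_k$ with basis $X_k$, a finite subset $R_k$, and a real number $B_k\geq1$, satisfying the following conditions.
\begin{itemize}
\item[(i)] The group $N_k=\langle R_k\rangle^{F_k}$ is normal in $F$, and it contains $N_{k-1}$ if $k\geq1$.
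\item[(ii)] For each $f\in F_k$ there is a finite set $S\subseteq F_k$ such that $\langle S\rangle^{F_k}=\langle f\rangle^F$ and $W_k(S)\leq B_k$.
\item[(iii)] The number $D_k=W_k(X_k)-W_k(R_k)$ is greater than $1$.
\end{itemize}
Thus $D_k$ is the surplus of generators over relations, while $B_k$ bounds the cost in $F_k$ of one new relation of $F$.

To begin, give each element of $X_0$ the weight $2/d$, and set $B_0=1$. Condition (ii) holds with $S=\{f\}$. Since $R_0\subseteq Z_2(F)$, we have
\begin{equation}\label{InitialSurplus}
D_0\geq2-\frac{4r}{d^2}>1.
\end{equation}

Suppose that stage $k$ has been constructed. Put $F_{k+1}=\Phi(F_k)N_k$, which is open and normal in $F$, and apply Proposition~\ref{FrattiniProp} to $W_k$ and $R_k$. We obtain a number $A_k\geq2^{D_k}$, a basis $X_{k+1}$ for the restriction of $W_k$ to $F_{k+1}$, and a finite set $R_k'$ with $\langle R_k'\rangle^{F_{k+1}}=N_k$, such that
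\begin{equation}\label{SurplusGrowth}
W_k(X_{k+1})-W_k(R_k')\geq1+A_k(D_k-1).
\end{equation}
Set $B_{k+1}=A_kB_k$. If $f\in F_{k+1}$, then the set $S$ in (ii) lies in $\langle f\rangle^F\subseteq F_{k+1}$. So Proposition~\ref{FrattiniProp} {\bf (b)} provides a finite set $S(f)\subseteq F_{k+1}$ with
\begin{equation}\label{CostBound}
\langle S(f)\rangle^{F_{k+1}}=\langle f\rangle^F\hskip1cm W_k(S(f))\leq B_{k+1}.
\end{equation}
It remains to define $W_{k+1}$ and $R_{k+1}$, and we do this differently in two phases.

\medskip

\underline{Phase 1:} At first we let $W_{k+1}$ be the restriction of $W_k$ and set $R_{k+1}=R_k'$. Conditions (i)-(iii) are preserved, by (\ref{SurplusGrowth}) and (\ref{CostBound}). As long as this phase lasts we have
\begin{equation}\label{PhaseOne}
B_k\geq2^k\hskip1cm D_k-1\geq B_k(D_0-1).
\end{equation}
We therefore reach an index $k_0$ for which
\begin{equation}\label{StartCond}
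D_{k_0}\geq9\hskip1cm 2^{D_{k_0}}\geq B_{k_0}.
\end{equation}
We fix such an index and end the first phase there.

\medskip

\underline{Phase 2:} For $k=k_0+j$ with $j\geq0$, we will maintain the additional inequalities
\begin{equation}\label{PhaseTwo}
D_k\geq\max(9,\,4\tow(j))\hskip1cm 2^{D_k}\geq B_k,
\end{equation}
which hold for $j=0$ by (\ref{StartCond}). Assume them at stage $k$. Since $A_k\geq2^{D_k}$, we then have
\begin{equation}\label{ABounds}
A_k\geq512\hskip1cm\tow(j)\leq A_k\hskip1cm B_{k+1}\leq A_k^2.
\end{equation}

Let $W_{k+1}$ be the weight function on $F_{k+1}$ with basis $X_{k+1}$ for which
$$
W_{k+1}(x)=W_k(x)/\sqrt{A_k}\hskip1cm\text{for all }x\in X_{k+1}.
$$
By Lemma~\ref{ScaleLem} with $m=1$, we have $W_{k+1}\leq W_k/\sqrt{A_k}$ on $F_{k+1}$. Thus (\ref{CostBound}) gives condition (ii) at stage $k+1$, and (\ref{SurplusGrowth}) gives
\begin{equation}\label{AfterScaling}
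W_{k+1}(X_{k+1})-W_{k+1}(R_k')\geq\sqrt{A_k}.
\end{equation}

For $1\leq n\leq\tow(j)$, put $f_n=g_n^{\ell^{k+4}}$. The exponent of $F/F_{k+1}$ divides $\ell^{k+1}$, so $f_n$ is the $\ell^3$-th power of an element of $F_{k+1}$, and hence lies in $Z_8(F_{k+1})$. This subgroup is characteristic in $F_{k+1}$ and therefore normal in $F$. It follows that it contains $\langle f_n\rangle^F$, and in particular the whole of the set $S(f_n)$. By Lemma~\ref{ScaleLem} with $m=8$, together with (\ref{CostBound}) and (\ref{ABounds}), we obtain
\begin{equation}\label{CheapRelations}
W_{k+1}(S(f_n))\leq A_k^{-4}B_{k+1}\leq A_k^{-2}.
\end{equation}
Now define
$$
R_{k+1}=R_k'\cup\bigcup_{1\leq n\leq\tow(j)}S(f_n).
$$
Then $N_{k+1}$ is the product of $N_k$ and the groups $\langle f_n\rangle^F$, so (i) holds. By (\ref{ABounds}) and (\ref{CheapRelations}), the new relations have total weight at most $1$, and so (\ref{AfterScaling}) gives
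$$
D_{k+1}\geq\sqrt{A_k}-1.
$$
Since $2^{\sqrt A-1}\geq A^2$ for all $A\geq512$, we conclude that $2^{D_{k+1}}\geq B_{k+1}$. Moreover, the number $v=2^{D_k/4}$ satisfies $v\geq2^{9/4}>2+\sqrt5$, and hence
$$
D_{k+1}\geq v^2-1\geq4v\geq\max(9,\,4\tow(j+1)).
$$
This proves (iii) and (\ref{PhaseTwo}) at stage $k+1$, and completes the construction.

\medskip

Let $N$ be the closure of $\bigcup_kN_k$. It is a normal subgroup of $F$ containing $N_0$, so $F/N$ is a quotient of $G$. The $N_k$ increase, the $F_k$ decrease, and $N_k\subseteq F_k$, so $N\subseteq F_k$ for every $k$. By Proposition~\ref{FrattiniProp} and (\ref{PhaseTwo}),
\begin{equation}\label{IndexBound}
(F:F_{k_0+j+1})\geq2^{D_{k_0+j}}\geq\tow(j+1)
\end{equation}
for all $j\geq0$, and thus $F/N$ is infinite. Finally, given $n\geq1$, take $j=\log^*n$. Then $n\leq\tow(j)$, and so $g_n^{\ell^{k_0+j+4}}\in N_{k_0+j+1}\subseteq N$.
\end{proof}


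\section{Residue degrees in class field towers}\label{TowerSect}

We recall three results from the literature. Denote by $\Delta_K$ the absolute value of the discriminant of a number field $K$.

\begin{thm}[Shafarevich; see \cite{NSW} Ch.~X]\label{ShafThm}
Let $G$ be the Galois group of the maximal unramified pro-$\ell$ extension of $K$, and let $d$ and $\rho$ be defined as in Theorem~\ref{TowerThm}. Then $G$ has a minimal presentation with $d$ generators and at most $d+\rho$ relations.
\end{thm}

\begin{thm}[Vaughan-Lee-Zelmanov \cite{VZ2}, \cite{VZ}]\label{BurnsideThm}
Let $m\geq2$, and define $T_1=m$ and $T_{i+1}=m^{T_i}$. If $q$ is a prime power, then every finite $m$-generator group of exponent dividing $q$ has order at most $T_s$, where $s=q^{q^q}$.
\end{thm}

\begin{thm}[Lagarias-Montgomery-Odlyzko \cite{LMO}]\label{LMOThm}
There is an absolute constant $c_0$ such that, for every Galois extension $E/K$ of number fields, each conjugacy class of $\Gal(E/K)$ is the Frobenius class of some prime $\pfrak$ of $K$ which is unramified in $E$ and satisfies $N\pfrak\leq2\Delta_E^{c_0}$.
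\end{thm}

We will use the elementary bounds $\log^*(2^x)\leq\log^*x+1$ and $\log^*(cx)\leq\log^*x+O_c(1)$, valid for $x\geq1$ and fixed $c\geq1$. The second follows from the first, since $cx\leq2^x$ for large $x$.

\begin{proof}[Proof of Theorem~\ref{TowerThm}]
{\bf (a)} The hypothesis implies that $d\geq3$ and $d+\rho<d^2/4$, so Theorem~\ref{GroupThm} applies to the group $G$ of Theorem~\ref{ShafThm}. List the primes of $K$ as $\pfrak_1,\pfrak_2,\dots$ in order of nondecreasing residue characteristic, and let $g_n\in G$ be a Frobenius element at $\pfrak_n$. Let $M/K$ be the extension corresponding to the infinite quotient given by Theorem~\ref{GroupThm}. Then
\begin{equation}\label{FrobBound}
f_M(\pfrak_n)\ \text{ divides }\ \ell^{\,k_0+4+\log^*n}.
\end{equation}
As $n\leq[K:\QQ]\,N\pfrak_n$, we have $\log^*n\leq\log^*N\pfrak_n+O(1)$, and the claim follows.

{\bf (b)} All implied constants below are independent of $q$ and $x$. The group $\Gamma=\Gal(M/K)$ can be generated by $m$ elements for some $m\geq2$, by Theorem~\ref{ShafThm}. Let $\Gamma^q$ be the subgroup generated by all $q$-th powers. By Theorem~\ref{BurnsideThm}, every finite quotient of $\Gamma/\Gamma^q$ has order at most $T_s$, where $s=q^{q^q}$, and so $(\Gamma:\Gamma^q)\leq T_s$.

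Since $\Gamma$ is infinite, $\Gamma^q$ is nontrivial. Let $H$ be maximal among the open normal subgroups of $\Gamma$ which are properly contained in $\Gamma^q$. Then $\Gamma^q/H$ is a chief factor of a finite $\ell$-group, and so it has order $\ell$. The fixed field $E$ of $H$ therefore satisfies $[E:K]\leq\ell T_s$. Also $\Gal(E/K)$ contains an element of order greater than $q$, because $\Gamma^q\not\subseteq H$. As $E/K$ is unramified, we have $\Delta_E=\Delta_K^{[E:K]}$, and Theorem~\ref{LMOThm} gives a prime $\pfrak$ of $K$ with
$$
f_M(\pfrak)>q\hskip1cm N\pfrak\leq2\Delta_K^{c_0\ell T_s}.
$$
The hypothesis forces $x<N\pfrak$, and hence $\log^*x\leq\log^*T_s+O(1)$. Finally, the numbers $U_i=2mT_i$ satisfy $U_{i+1}=2m\cdot m^{T_i}\leq2^m2^{mT_i}\leq2^{U_i}$, and therefore $\log^*T_s\leq s+\log^*(2m^2)$.
\end{proof}


\section{Heights and the Northcott property}\label{HeightSect}

The root discriminant of a number field $E$ of degree $n$ is $\rd(E)=\Delta_E^{1/n}$. It does not change in an unramified extension. The following standard lemma shows that totally real fields of large degree and bounded root discriminant have many elements of bounded height.

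\begin{lem}\label{BoxLem}
Let $E$ be a totally real number field of degree $n$, and let $T\geq1$. Then at least $(T^2/\rd(E))^{n/2}$ elements of $\Ocal_E$ have all of their conjugates in $[-T,T]$. Each of them has height at most $\log T$.
\end{lem}
\begin{proof}
The real embeddings identify $\Ocal_E$ with a lattice of covolume $\rd(E)^{n/2}$ in $\RR^n$. The average number of lattice points in a translate of the cube $[0,T]^n$ is $T^n/\rd(E)^{n/2}$, so some translate contains at least this many. Subtracting one of these points from each of them, we obtain the same number of lattice points in $[-T,T]^n$. The height bound holds because the finite places contribute nothing to the height of an algebraic integer.
\end{proof}

We next justify the assertion in the introduction that Question~\ref{BZQuestion} is itself a question about rates of growth.

\begin{prop}\label{EquivProp}
Question~\ref{BZQuestion} has an affirmative answer if and only if some nondecreasing unbounded function $\varphi:[2,\infty)\to[1,\infty)$ forces {\rm (N)}.
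\end{prop}
\begin{proof}
Bounded local degrees are $O(\varphi(p))$ for every such $\varphi$, which gives one implication.

Conversely, assume that the answer to Question~\ref{BZQuestion} is yes. For an algebraic number $\alpha$, let $G_\alpha$ be the Galois group of its minimal polynomial over $\QQ$. For $e\geq1$, let $\Omega_e$ be the compositum of all finite Galois extensions of $\QQ$ of exponent dividing $e!$. The group $\Gal(\Omega_e/\QQ)$ has finite exponent, so $\Omega_e$ has uniformly bounded local degrees by \cite{Checcoli}, and hence it has property (N). In particular $\Sigma_e=\{\alpha\in\Omega_e\mid h(\alpha)\leq e\}$ is finite. By the Chebotarev density theorem, we may choose integers $2\leq P_1<P_2<\cdots$ such that, for every $\alpha\in\Sigma_e$, every element of $G_\alpha$ is a Frobenius element above some unramified prime $p\leq P_e$. Define $\varphi(x)=\sqrt e$, where $e$ is least with $x\leq P_e$.

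Let $L/\QQ$ be Galois with $d_p(L)\leq C\varphi(p)$ for all $p$, and let $\alpha\in L$ satisfy $h(\alpha)\leq H$. Let $e$ be the largest order of an element of $G_\alpha$, so that $\alpha\in\Omega_e$. If $e\geq H$, then $\alpha\in\Sigma_e$, and so $e\leq d_p(L)\leq C\sqrt e$ for some $p\leq P_e$. In every case we have $e\leq e_0$, where $e_0=\lceil\max(H,C^2)\rceil$. Thus $\alpha$ belongs to the finite set $\Sigma_{e_0}$, and $L$ has property (N).
\end{proof}

In these terms, Theorem~\ref{MainThm} implies that every function which forces (N) must satisfy $\liminf_{p\to\infty}\varphi(p)/2^{\log^*p}=0$.


\section{The field $\QQ(\sqrt{9699690})$}\label{ExampleSect}

We now take $\ell=2$ and
$$
K=\QQ(\sqrt{2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19})=\QQ(\sqrt{9699690}),
$$
a classical example of a real quadratic field to which the theorem of Golod-Shafarevich \cite{GS} applies. Eight primes ramify in $K$, so by genus theory its narrow class group has $2$-rank $7$, and its class group has $2$-rank $d\geq6$. We have $\rho=2$, and so $d>2+2\sqrt{\rho+1}$. Also $\Delta_K=38798760<6229^2$, and thus
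\begin{equation}\label{RdBound}
\frac{79^2}{\rd(K)}>\frac{6241}{6229}>1.001.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
We first check that we may take $k_0=4$ when Theorem~\ref{GroupThm} is applied to the Galois group of the maximal unramified pro-$2$ extension of $K$. In the notation of that proof, put $\delta_k=D_k-1$. By Theorem~\ref{ShafThm} and (\ref{InitialSurplus}),
$$
\delta_0\geq1-\frac{4(d+2)}{d^2}\geq\frac19.
$$
During the first phase, (\ref{SurplusGrowth}) gives $\delta_{k+1}\geq2^{1+\delta_k}\delta_k$, and we find in turn that
$$
\delta_1\geq0.23\hskip1cm\delta_2\geq0.53\hskip1cm\delta_3\geq1.5\hskip1cm\delta_4\geq8.
$$
Thus $D_4\geq9$. By (\ref{PhaseOne}) we also have $B_4\leq9\delta_4\leq2^{1+\delta_4}$, the last inequality holding because $\delta_4\geq8$. So (\ref{StartCond}) is satisfied with $k_0=4$.

Let $M/K$ be the infinite unramified extension constructed in the proof of Theorem~\ref{TowerThm} {\bf (a)}. There is one prime of $K$ above $2$, and there are at most two above each odd prime. Hence $n\leq p$ whenever $\pfrak_n$ lies above $p$. By (\ref{FrobBound}), $f_M(\pfrak)$ divides $2^{8+\log^*p}$ for all $\pfrak\mid p$.

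Let $\sigma$ be an automorphism of $\overline\QQ$ which is nontrivial on $K$, and set $L=M\cdot\sigma M$. Since $M/K$ is Galois, $L$ is Galois over $\QQ$. It is unramified over $K$, and in particular it is totally real. The group $\Gal(L/K)$ embeds in $\Gal(M/K)\times\Gal(\sigma M/K)$, and $f_{\sigma M}(\pfrak)=f_M(\sigma^{-1}\pfrak)$. It follows that $f_L(\pfrak)$ also divides $2^{8+\log^*p}$ for all $\pfrak\mid p$. As $d_p(L)=[K_\pfrak:\QQ_p]\,f_L(\pfrak)$, we obtain (i).

The field $L$ contains finite extensions $E$ of $K$ of arbitrarily large degree, and all of them have $\rd(E)=\rd(K)$. By Lemma~\ref{BoxLem} and (\ref{RdBound}), such a field contains at least $1.001^{[E:K]}$ algebraic integers with all conjugates in $[-79,79]$. This proves (ii), and shows that $L$ has infinitely many elements of height at most $\log79$.
\end{proof}

We finish with a consequence for the original setting of Question~\ref{BZQuestion}. An affirmative answer to that question would imply that the set considered below is finite for each $b$. The corollary shows that its size cannot be bounded by any tower of exponentials in $b$ of fixed height.

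\begin{cor}\label{CountCor}
For each integer $b\geq6$, there are at least $1.001^{\tow(b-5)}$ algebraic integers which have all conjugates in $[-79,79]$, and whose minimal polynomial has Galois group of exponent dividing $2^b$.
\end{cor}
\begin{proof}
In the preceding construction, let $E\subseteq M$ be the extension of $K$ corresponding to the subgroup $F_{b-1}$. Then $E/K$ is Galois of exponent dividing $2^{b-1}$, so $E\cdot\sigma E$ is Galois over $\QQ$ of exponent dividing $2^b$. Taking $k_0=4$ and $j=b-6$ in (\ref{IndexBound}) gives $[E:K]\geq\tow(b-5)$. The result follows from Lemma~\ref{BoxLem} and (\ref{RdBound}).
\end{proof}


\end{document}
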